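\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\De}{\Delta}
\newcommand{\pd}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Limiting nodal sets without energy bounds]{Limiting nodal sets for Taubes's\\ Seiberg--Witten equations:\\ a short proof without energy bounds}
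\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enciso, Peralta-Salas and Torres de Lizaur proved that the limiting nodal set of a sequence of solutions to Taubes's Seiberg--Witten equations is invariant under the underlying flow if the energy is $o(r^{1/2})$, where $r\to\infty$ is the parameter in the equations, and that this set is a finite union of periodic orbits if the energy is bounded. We give a short proof of their theorem, in which the main step is to minimize the squared norm of the spinor plus a multiple of a squared distance function. The proof shows that invariance holds with no hypothesis on the energy. We also give a short proof of their second main result, the local realization of all invariant measures, and show that the energy can be made to diverge at any prescribed sublinear rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

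In his proof of the three-dimensional Weinstein conjecture~\cite{T07}, Taubes found closed Reeb orbits as limits of the regions where certain Seiberg--Witten spinors are small. He later extended the method to volume-preserving flows~\cite{T09}. In that setting, $M$ is a closed 3-manifold oriented by a volume form~$\mu$, and $X$ is a smooth nowhere vanishing vector field that preserves~$\mu$. One fixes a metric~$g$ that is \emph{adapted}, meaning that its volume form is~$\mu$ and $|X|=1$, and sets $\la:=g(X,\cdot)$. The equations, for a connection~$A$ and a spinor~$\psi$, are
\begin{equation}\label{SW}
*F_A=r(\la-\psi^\dagger\si\psi)+\varpi\,,\qquad D_A\psi=0\,.
\end{equation}
Here $r\geq1$ is a parameter and $\varpi$ is a smooth 1-form, bounded independently of~$r$; the remaining notation is explained in Section~\ref{S.setting}.

We are interested in sequences of solutions $(r_n,\psi_n,A_n)$ that are \emph{nontrivial}, by which we mean that $r_n\to\infty$ and that
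\begin{equation}\label{nontrivial}
\max_M\big(1-|\psi_n|^2\big)\geq\te_0
\end{equation}
for some $\te_0\in(0,1)$ and all large~$n$. Taubes constructed such sequences, for a suitable~$\varpi$, whenever $X$ is exact and has positive helicity, that is, when $i_X\mu=d\gamma$ with $\int_M\gamma\wedge d\gamma>0$; see~\cite[Proposition~4.1]{T09}. With a sequence of solutions one associates the \emph{energies} and the compact sets
\[
\cE_n:=\int_M\la\wedge F_{A_n}\,,\qquad Z_n^\te:=\big\{p\in M:1-|\psi_n(p)|^2\geq\te\big\}\,,\quad 0<\te<1\,.
\]
Taubes showed that a nontrivial sequence with bounded energy produces a periodic orbit of~$X$. His proof compares the solutions, at the scale $r^{-1/2}$, with vortices on the plane. The main theorem of Enciso, Peralta-Salas and Torres de Lizaur extends this result to some sequences of unbounded energy.

\begin{theorem}[{\cite[Theorem~1.5]{EPT}}]\label{T.EPT}
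Let $X$ be exact with positive helicity, and take a nontrivial sequence of solutions with $\cE_n=o(r_n^{1/2})$.
\begin{enumerate}
\item For each $\te\in(0,1)$, the sets $Z_n^\te$ are eventually nonempty, and their subsequential Hausdorff limits are invariant under the flow of~$X$.
\item Neither the convergence of $Z_n^\te$ along a subsequence nor its limit depends on~$\te$.
\item For some constant~$C$, the sets $\{|\psi_n|^2\leq C\max(r_n^{-1/4},\cE_nr_n^{-1/2})\}$ have the same convergent subsequences and the same limits as~$Z_n^\te$.
\end{enumerate}
If the energies are bounded, each limit is a finite union of periodic orbits.
\end{theorem}

\begin{remark}
In~\cite{EPT}, condition~\eqref{nontrivial} is a standing assumption, since the solutions are those given by Taubes's existence theorem. It says that $Z_n^{\te_0}\neq\emptyset$, so it is necessary for item~(1).
\end{remark}

The purpose of this paper is to give short proofs of Theorem~\ref{T.EPT} and of the second main result of~\cite{EPT}. In both cases the simpler argument proves a stronger statement.

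\subsection{Invariance of the limiting nodal set for arbitrary energy growth}

Our version of Theorem~\ref{T.EPT} makes no assumption on the helicity, and the energy appears only in its last item. We write $\dist_H$ for the Hausdorff distance.

\begin{theorem}\label{T.main}
Take a nontrivial sequence of solutions to~\eqref{SW} and positive numbers $\ep_n\to0$ with $\ep_nr_n^{1/2}\to\infty$. Set $Z_n:=\{p\in M:|\psi_n(p)|^2\leq\ep_n\}$.
\begin{enumerate}
\item There is a constant $C_0$ such that, for each $\te\in(0,1)$ and all large~$n$, the sets $Z_n$ and $Z_n^\te$ are nonempty and
\[
\dist_H(Z_n,Z_n^\te)\leq\frac{C_0}{\ep_n\sqrt{\te r_n}}\,.
\]
Consequently, if one of the sequences $Z_n$, $Z_n^\te$ $(0<\te<1)$ converges along a subsequence, then all of them converge along it to the same nonempty compact set~$Z_\infty$.
\item Every such limit $Z_\infty$ is invariant under the flow of~$X$.
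\item If the energies are bounded, $Z_\infty$ is a finite union of periodic orbits.
\end{enumerate}
\end{theorem}

Theorem~\ref{T.EPT} is the case $\ep_n:=C\max(r_n^{-1/4},\cE_nr_n^{-1/2})$, with any $C>0$. Its hypothesis on the energy serves only to ensure that this $\ep_n$ tends to zero. As in~\cite{EPT}, we do not exclude that $Z_\infty=M$ when the energy is unbounded.

Let us compare the two proofs. We take from~\cite{EPT} the idea of using the Dirac equation to obtain a scalar elliptic relation, which is then evaluated at a minimum. In~\cite{EPT} the minimum is taken over a small disk transverse to~$X$. This requires anisotropic bounds on second derivatives, to compare the Laplacians of the disk and of~$M$. It also requires a packing argument to show that an interior minimum exists, which is where $\cE_n=o(r_n^{1/2})$ is used. Invariance is then obtained by following each orbit with a chain of flow boxes.

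We minimize instead the function
\[
|\psi|^2+\rho^{-2}\dist(p,\cdot)^2
\]
over the whole of~$M$. A minimum exists by compactness, and it lies within distance~$\rho$ of~$p$ if $|\psi(p)|<1$. A crude differential inequality shows that $|\psi|$ is small there. This proves at once that the limit does not depend on~$\te$, and invariance follows because flowing for a short time changes $\te$ only slightly. Thus the transverse disks, the second derivative bounds, the packing argument for the minimum and the chains of flow boxes are all unnecessary.

Penalizing with a distance function is a classical device, familiar from the Omori--Yau maximum principle~\cite{Omori,Yau} and from viscosity solutions~\cite{CIL}. For item~(3) we count disjoint tubes, as is done in~\cite{T07,EPT}. A different way of treating large energies, through vortices that need not have finite energy, was used for related equations by Kutluhan, Lee and Taubes~\cite{KLT}.

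\subsection{Local realization of measures with prescribed energy growth}

Let $\DD\subset\CC$ be the open unit disk, with coordinate $z=x+iy$. Consider a flow box $\cC=(0,1)\times\DD$ in which $X=\pd_t$, with coordinates that extend to a neighborhood of its closure. Then $\mu=h(z)\,dt\wedge dx\wedge dy$ for a smooth positive function $h$ on~$\overline\DD$, and the metric
\begin{equation}\label{metric}
g=dt^2+h\,(dx^2+dy^2)
\end{equation}
is adapted. (In~\cite{EPT} the coordinates are chosen so that $h$ is constant.)

\begin{theorem}\label{T.local}
Let $\si_\DD$ be a Borel probability measure on~$\DD$. Take any $r_n\to\infty$ and any positive integers $N_n\to\infty$ with $N_n/r_n\to0$. Then there are solutions $(r_n,\psi_n,A_n)$ to~\eqref{SW} on~$\cC$, for the metric~\eqref{metric} and $\varpi=0$, whose energies $\cE_n:=\int_\cC\la\wedge F_{A_n}$ satisfy
\[
\frac{\cE_n}{2\pi N_n}\to1\qquad\text{and}\qquad\frac{\la\wedge F_{A_n}}{\cE_n}\to dt\otimes\si_\DD\quad\text{weakly}\,.
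\]
\end{theorem}

Theorem~1.8 of~\cite{EPT} asserts that every $\si_\DD$ is realized by some sequence, and that one can arrange $\cE_n=o(r_n^\kappa)$ with $\kappa=\min\{\frac14,\frac d{2(d+1)}\}$ if $\si_\DD$ is $d$-Frostman for some $d>0$. Both statements follow by taking $N_n=n$ and $r_n=e^n$, and the Frostman condition is not needed. In our proof a single explicit subsolution replaces the decay estimates and the analysis of the vortex cores.

\subsection{Structure of the paper}

Section~\ref{S.setting} fixes the notation and derives a differential inequality for~$|\psi|^2$. Section~\ref{S.max} contains the penalized maximum principle, from which Theorem~\ref{T.main} is deduced in Section~\ref{S.main}. Theorem~\ref{T.local} is proved independently in Section~\ref{S.local}. Like~\cite{EPT}, we start from Taubes's a priori bounds. We need only a weak form of them, which is proved in Appendix~\ref{S.app} for completeness.

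\section{Setting and preliminary estimates}\label{S.setting}

The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on $(M,g,X)$ and on a bound for~$|\varpi|$. We use the sign convention $\De=\operatorname{div}\nabla$.

\subsection{Definitions and the Weitzenb\"ock formula}

Our conventions are those of~\cite{EPT}. The spinor bundle~$\bS$ is a Hermitian bundle of rank two. It carries a Clifford multiplication~$\si$ by skew-Hermitian endomorphisms, with $\si(V)^2=-|V|^2$ and $\si(e_0)\si(e_1)\si(e_2)=1$ for every oriented orthonormal frame. We identify vectors and 1-forms using~$g$. The bundle splits as $\bS=E\oplus E^\perp$, where $\si(X)$ acts as~$i$ on~$E$ and as~$-i$ on~$E^\perp$. If $e_0=X$, the Clifford relations show that $\si(e_1)$ interchanges the two summands and that $\si(e_2)=\si(e_1)\si(X)$. Hence
\begin{equation}\label{clifford}
\si(e_2)=i\si(e_1)\quad\text{on }E\,.
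\end{equation}

One can write $\bS=E\otimes\bS_\la$, where $\bS_\la$ is the spinor bundle whose first summand is trivial, spanned by a unit section~$\psi_0$. The bundle $\bS_\la$ is given the spin-c connection whose Dirac operator annihilates~$\psi_0$. Tensoring with a unitary connection on~$E$, locally $d-iA$ with curvature $F_A=dA$, gives a spin-c connection $\nabla_A$ on~$\bS$ and a Dirac operator~$D_A$. Finally, $\psi^\dagger\si\psi$ is the real 1-form $V\mapsto-i\psi^\dagger\si(V)\psi$.

For a solution of~\eqref{SW} we write
\[
\psi=\al+\be\in E\oplus E^\perp\,,\qquad u:=|\psi|^2\,.
\]
Thus $\be=P\psi$ with $P:=\frac12(1+i\si(X))$. The covariant derivatives of~$P$ are determined by those of~$X$, so they do not depend on~$A$.

The Weitzenb\"ock formula reads $D_A^2=\nabla_A^*\nabla_A+i\si(*F_A)+R$, where the endomorphism $R$ is independent of~$A$. Using~\eqref{SW} and the algebraic identities $i\si(X)\psi=\be-\al$ and $i\si(\psi^\dagger\si\psi)\psi=-u\psi$, we get
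\begin{equation}\label{weitz}
\nabla_A^*\nabla_A\psi=r(1-u)\al-r(1+u)\be+O(|\psi|)\,.
\end{equation}
Taking the inner product with~$\psi$ gives
\begin{equation}\label{bochner}
\tfrac12\De u+ru(1-u)=|\nabla_A\psi|^2+2r|\be|^2+O(u)\,.
\end{equation}

\subsection{A priori estimates and a differential inequality}

The following bounds are a weak form of~\cite[Lemma~3.1]{T09}; see also~\cite[Lemmas~2.2 and~2.3]{T07} and Appendix~\ref{S.app}.

\begin{lemma}[Taubes]\label{L.taubes}
Every solution of~\eqref{SW} on~$M$ satisfies
\[
u\leq1+\frac Cr\,,\qquad|\nabla_A\psi|\leq C\sqrt r\,,\qquad|\be|\leq\frac C{\sqrt r}\,,\qquad|\nabla_A\be|\leq C\,.
\]
\end{lemma}

We now turn them into statements about the function~$u$ alone. Inequality~\eqref{ineq} below is a coarse, one-sided analogue of the equation for $|\al|^2$ in~\cite[Proposition~2.5]{EPT}. Its proof is short because the coefficient of $|\nabla u|^2$ will not matter.

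\begin{proposition}\label{P.ineq}
Every solution of~\eqref{SW} on~$M$ satisfies
\begin{gather}
|Xu|\leq C\,,\qquad|\nabla u|\leq C\sqrt r\,,\label{grad}\\
ru^2(1-u)\leq-\tfrac12u\De u+C\big(1+|\nabla u|^2\big)\,.\label{ineq}
\end{gather}
\end{proposition}

\begin{proof}
The second bound in~\eqref{grad} follows from $|\nabla u|\leq2|\psi||\nabla_A\psi|$. For the other two, fix a point and an oriented orthonormal basis $e_0=X,e_1,e_2$ there, and identify the fiber of~$E$ isometrically with~$\CC$. Let $a_j\in\CC$ be the $E$-component of the covariant derivative of~$\psi$ along~$e_j$. The $E^\perp$-components are bounded, since
\[
P\nabla_A\psi=\nabla_A\be-(\nabla P)\psi=O(1)\,.
\]
By~\eqref{clifford}, the Dirac equation therefore gives $ia_0+\si(e_1)(a_1+ia_2)=O(1)$. The two terms on the left are orthogonal, so
\[
a_0=O(1)\,,\qquad a_2=ia_1+O(1)\,.
\]
Substituting in $e_ju=2\Real(\bar\al a_j)+O(1)$, we find
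\[
Xu=O(1)\,,\qquad2\bar\al a_1=e_1u-i\,e_2u+O(1)\,.
\]
It follows that $|\al||\nabla_A\psi|\leq C(1+|\nabla u|)$. Also $|\be||\nabla_A\psi|\leq C$ by Lemma~\ref{L.taubes}, so
\[
u\,|\nabla_A\psi|^2\leq C\big(1+|\nabla u|^2\big)\,.
\]
Multiplying~\eqref{bochner} by~$u$ and using that $u$ and $r|\be|^2$ are bounded, we obtain~\eqref{ineq}.
\end{proof}

\section{A penalized maximum principle}\label{S.max}

The next result says that, near any point where $u$ is appreciably less than~$1$, there is a point where $u$ is almost~$0$.

\begin{theorem}\label{T.max}
There are constants $\rho_0,C_0>0$, independent of~$r$ and of the solution, with the following property. If $1-u(p)\geq\te>0$ and $0<\rho\leq\rho_0$, then there is a point $q\in M$ with
\[
\dist(p,q)<\rho\qquad\text{and}\qquad u(q)\leq\frac{C_0}{\rho\sqrt{\te r}}\,.
\]
\end{theorem}

\begin{proof}
Fix $\rho_0\leq1$ smaller than the injectivity radius, and let $f:=\dist(p,\cdot)^2$. On the ball $B(p,\rho_0)$ the function $f$ is smooth, $|\nabla f|=2\sqrt f$ and $\De f\leq C$.

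Let $q$ be a minimum point of the continuous function $u+\rho^{-2}f$ on~$M$. Then
\[
u(q)+\rho^{-2}f(q)\leq u(p)\leq1-\te\,,
\]
so $\dist(p,q)<\rho$ and $1-u(q)\geq\te$. In particular $f$ is smooth near~$q$, and the first and second derivative tests give
\[
|\nabla u(q)|=\rho^{-2}|\nabla f(q)|\leq2\rho^{-1}\,,\qquad-\De u(q)\leq\rho^{-2}\De f(q)\leq C\rho^{-2}\,.
\]
Evaluating~\eqref{ineq} at~$q$, we conclude that $r\te\,u(q)^2\leq C\rho^{-2}$.
\end{proof}

\section{Limiting nodal sets: proof of Theorem~\ref{T.main}}\label{S.main}

We write $u_n:=|\psi_n|^2$ and denote the flow of~$X$ by~$\Phi^t$.

\subsection{Step 1: the limit does not depend on the level}

Fix $\te\in(0,1)$ and set $\rho_n:=C_0/(\ep_n\sqrt{\te r_n})$, which tends to zero. For large~$n$, Theorem~\ref{T.max} with $\rho=\rho_n$ shows that every point of $Z_n^\te$ is within distance $\rho_n$ of a point of~$Z_n$. In particular, taking $\te=\te_0$ and using~\eqref{nontrivial}, we see that $Z_n\neq\emptyset$ for large~$n$. On the other hand, $Z_n\subset Z_n^\te$ as soon as $\ep_n\leq1-\te$. This proves item~(1).

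From now on we pass to a subsequence along which these sets converge to~$Z_\infty$.

\subsection{Step 2: the limit is invariant}

Since $|Xu_n|\leq C$, there is $T>0$, independent of~$n$, such that $|u_n\circ\Phi^t-u_n|\leq\frac14$ for $|t|\leq T$. Hence, for large~$n$,
\begin{equation}\label{flow}
\Phi^t(Z_n)\subset Z_n^{1/2}\qquad\text{for all }|t|\leq T\,.
\end{equation}
Both $Z_n$ and $Z_n^{1/2}$ converge to~$Z_\infty$, so $\Phi^t(Z_\infty)\subset Z_\infty$ for $|t|\leq T$. By iteration this holds for all real~$t$, which proves item~(2).

\subsection{Step 3: periodic orbits when the energy is bounded}

The first equation in~\eqref{SW} gives
\begin{equation}\label{density}
\la\wedge F_{A_n}=\big[r_n(1-u_n)+2r_n|\be_n|^2+\varpi(X)\big]\mu=\big[r_n(1-u_n)+O(1)\big]\mu\,.
\end{equation}
The function $r_n(1-u_n)$ is at least $-C$ on~$M$, and at least $r_n/4$ on~$Z_n^{1/4}$. If the energies are bounded, integration yields a constant~$K$ such that
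\begin{equation}\label{volume}
\mu(Z_n^{1/4})\leq K/r_n\,.
\end{equation}

Cover $M$ by finitely many flow boxes $(-\tau,\tau)\times\DD$, with $2\tau\leq T$, in which $X=\pd_t$ and $g$ is comparable to the Euclidean metric. Fix one of them. By Step~2, it meets $Z_\infty$ in a set of the form $(-\tau,\tau)\times S$. We claim that $S$ is finite.

Let $z^1,\dots,z^N$ be distinct points of~$S$, and choose points $(t_n^j,z_n^j)\in Z_n$ converging to $(0,z^j)$. By~\eqref{flow}, $u_n\leq\frac12$ on the segments $(-\tau,\tau)\times\{z_n^j\}$ for large~$n$. By the bound $|\nabla u_n|\leq C\sqrt{r_n}$, the tubes
\[
(-\tau,\tau)\times\big\{z:|z-z_n^j|<c\,r_n^{-1/2}\big\}\,,\qquad j=1,\dots,N\,,
\]
are then contained in $Z_n^{1/4}=\{u_n\leq\frac34\}$ for a suitable $c>0$. For large~$n$ they are pairwise disjoint subsets of the box, each of volume at least $c'/r_n$. The positive constants $c$ and~$c'$ depend on the box, but not on $n$ or on the chosen points. Thus $N\leq K/c'$ by~\eqref{volume}, which proves the claim.

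The invariant set $Z_\infty$ is therefore a union of finitely many orbit segments of finite length. So it contains only finitely many orbits, and each of them is periodic. This completes the proof of Theorem~\ref{T.main}, and hence of Theorem~\ref{T.EPT}.\qed

\begin{remark}
If $\cE_n\to\infty$, every weak limit of the measures $\cE_n^{-1}\la\wedge F_{A_n}$ along our subsequence is supported in~$Z_\infty$. Indeed, let $Y$ be a compact set disjoint from~$Z_\infty$. For some $\rho\leq\rho_0$ and all large~$n$, we have $u_n>\frac12$ on the $\rho$-neighborhood of~$Y$. Theorem~\ref{T.max} then forces $r_n(1-u_n)\leq4C_0^2\rho^{-2}$ on~$Y$, so the density in~\eqref{density} stays bounded there.
\end{remark}

\section{Local realization of measures: proof of Theorem~\ref{T.local}}\label{S.local}

In this section $\De$ is the Euclidean Laplacian on~$\DD$.

\subsection{From Seiberg--Witten to a scalar equation}

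As in~\cite{EPT}, we take $E$ trivial and look for solutions $\psi=\phi\,\psi_0$, $A=A_x\,dx+A_y\,dy$ that do not depend on~$t$. By~\eqref{clifford} and the choice of connection on~$\bS_\la$, the system~\eqref{SW} with $\varpi=0$ becomes the vortex system
\[
dA=rh\,(1-|\phi|^2)\,dx\wedge dy\,,\qquad(\pd_x+i\pd_y)\phi=i(A_x+iA_y)\phi\,.
\]
Given points $z_1,\dots,z_N\in\DD$, not necessarily distinct, and a real function~$\chi$, put
\[
Q:=\prod_{j=1}^N(z-z_j)\,,\qquad\phi:=e^\chi Q\,,\qquad A:=\pd_y\chi\,dx-\pd_x\chi\,dy\,.
\]
The second vortex equation then holds identically, and the first one reads
\begin{equation}\label{scalar}
-\De\chi=rh\,\big(1-|Q|^2e^{2\chi}\big)\,.
\end{equation}
We solve it using Taubes's background function~\cite{T80,JT} as a barrier.

\begin{lemma}\label{L.barrier}
Let $\eta:=2N/(r\min h)$. Equation~\eqref{scalar} has a solution $\chi\in C^\infty(\overline\DD)$ such that $v:=\log|\phi|^2$ vanishes on~$\pd\DD$ and
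\begin{equation}\label{sandwich}
-\sum_{j=1}^N\log\Big(1+\frac\eta{|z-z_j|^2}\Big)\leq v\leq0\,.
\end{equation}
\end{lemma}

\begin{proof}
We impose the boundary condition $\chi=-\log|Q|$ on~$\pd\DD$. Write $s_j:=|z-z_j|^2$ and $\chi_0:=-\frac12\sum_j\log(s_j+\eta)$. Then $|Q|^2e^{2\chi_0}=\prod_j\frac{s_j}{s_j+\eta}$, and this product is no larger than any of its factors. Therefore
\[
-\De\chi_0=\sum_j\frac{2\eta}{(s_j+\eta)^2}\leq\frac2\eta\sum_j\Big(1-\frac{s_j}{s_j+\eta}\Big)\leq\frac{2N}\eta\big(1-|Q|^2e^{2\chi_0}\big)\,.
\]
As $2N/\eta\leq rh$ and $\chi_0\leq-\log|Q|$, the function $\chi_0$ is a subsolution of the Dirichlet problem. For large~$L$, the function $L(2-|z|^2)$ is a supersolution lying above~$\chi_0$. A semilinear Dirichlet problem $-\De\chi=G(z,\chi)$ with smooth data has a smooth solution between any ordered pair of a subsolution and a supersolution~\cite{Sattinger}. We thus obtain a solution $\chi\geq\chi_0$, and this inequality is the lower bound in~\eqref{sandwich}.

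By~\eqref{scalar}, we have in the sense of distributions
\begin{equation}\label{eqv}
\De v=4\pi\sum_j\delta_{z_j}-2rh\,(1-e^v)\,.
\end{equation}
A positive maximum of~$v$ would be attained at an interior point different from the~$z_j$, and there~\eqref{eqv} would give $\De v>0$. Hence $v\leq0$.
\end{proof}

\subsection{Convergence of the measures}

For a fixed set of zeros, the concentration of the curvature as $r\to\infty$ goes back to Hong, Jost and Struwe~\cite{HJS}. The bound~\eqref{sandwich} allows the number of zeros to grow, whatever their positions.

Choose $z_1,z_2,\ldots\in\DD$ such that $\frac1N\sum_{j\leq N}\delta_{z_j}\to\si_\DD$ weakly. By the law of large numbers, almost every sequence of independent samples of $\si_\DD$ has this property. Apply Lemma~\ref{L.barrier} with $r=r_n$ and $N=N_n$, and let $v_n$, $\eta_n$ and $(\psi_n,A_n)$ be the resulting objects. Then $\la\wedge F_{A_n}=2\pi N_n\,dt\otimes\nu_n$, where, by~\eqref{eqv},
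\begin{equation}\label{nu}
\nu_n:=\frac{r_nh\,(1-e^{v_n})}{2\pi N_n}\,dx\,dy=\frac1{N_n}\sum_{j\leq N_n}\delta_{z_j}-\frac{\De v_n}{4\pi N_n}\,.
\end{equation}
Since $v_n\leq0$ in~$\DD$ and $v_n=0$ on~$\pd\DD$, both the measure $\nu_n$ and the outward normal derivative of~$v_n$ are nonnegative. The divergence theorem then gives $\nu_n(\DD)\leq1$.

By hypothesis $\eta_n\to0$, so~\eqref{sandwich} and dominated convergence yield
\[
\frac1{N_n}\int_\DD|v_n|\,dx\,dy\leq\int_{|z|<2}\log\Big(1+\frac{\eta_n}{|z|^2}\Big)\,dx\,dy\longrightarrow0\,.
\]
Hence~\eqref{nu} shows that $\int f\,d\nu_n\to\int f\,d\si_\DD$ for all $f\in C_c^\infty(\DD)$. The $\nu_n$ are nonnegative with mass at most~$1$, and $\si_\DD(\DD)=1$. It follows that $\nu_n(\DD)\to1$ and that the convergence holds for every bounded continuous~$f$. Since $\cE_n=2\pi N_n\,\nu_n(\DD)$, Theorem~\ref{T.local} is proved.\qed

\appendix

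\section{Taubes's a priori bounds: proof of Lemma~\ref{L.taubes}}\label{S.app}

The tools, as in~\cite{T07,T09}, are the maximum principle and rescaling. We first recall a linear estimate: if $|F_A|\leq Cr$, then every smooth section $s$ of~$\bS$ satisfies
\begin{equation}\label{interp}
\|\nabla_As\|_\infty\leq C\big(r^{1/2}\|s\|_\infty+r^{-1/2}\|\nabla_A^*\nabla_As\|_\infty\big)\,.
\end{equation}
To see this, take a geodesic ball of radius $\rho_0r^{-1/2}$, with $\rho_0$ smaller than the injectivity radius, and multiply the metric by~$r$. In normal coordinates the rescaled metrics lie in a compact family of smooth metrics, and $F_A$ becomes uniformly bounded. Trivialize $E$ over the ball in Coulomb gauge, so that $d^*A=0$ and $A$ has no normal component on the boundary. Then $\|A\|_\infty\leq C\|A\|_{W^{1,4}}\leq C\|F_A\|_{L^4}\leq C$. Derivatives of~$A$ enter $\nabla_A^*\nabla_A$ only through~$d^*A$, so this operator is $-\De$ plus lower order terms with uniformly bounded coefficients. The interior $W^{2,4}$ estimate and the embedding $W^{2,4}\subset C^1$ bound $\nabla_As$ at the center of the ball, and scaling back gives~\eqref{interp}.

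Now consider a solution of~\eqref{SW}. At a maximum of~$u$, identity~\eqref{bochner} gives $ru(u-1)\leq Cu$, so $u\leq1+C/r$. Then $|F_A|\leq Cr$ by~\eqref{SW} and $|\nabla_A^*\nabla_A\psi|\leq Cr$ by~\eqref{weitz}. Hence $|\nabla_A\psi|\leq C\sqrt r$ by~\eqref{interp}.

Commuting $P$ with $\nabla_A^*\nabla_A$ produces an error of size $O(|\nabla_A\psi|+|\psi|)$, so applying $P$ to~\eqref{weitz} yields
\[
\nabla_A^*\nabla_A\be=-r(1+u)\be+O(\sqrt r)\,.
\]
At a maximum of~$|\be|$ we have $\Real\langle\nabla_A^*\nabla_A\be,\be\rangle=|\nabla_A\be|^2-\frac12\De|\be|^2\geq0$, and therefore $|\be|\leq C/\sqrt r$. The displayed equation now gives $|\nabla_A^*\nabla_A\be|\leq C\sqrt r$, and~\eqref{interp} gives $|\nabla_A\be|\leq C$.\qed

\end{document}
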